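\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Rec}{Rec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[Confluence of isomonodromic deformations]{Confluence of isomonodromic deformations: the canonical conjugacy, its summation and its divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

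\subjclass[2020]{14D20, 34M56, 34M40, 34M30}

\begin{abstract}
We study the collision of several poles of a connection into a generic unramified irregular singular point, in arbitrary rank, genus and Poincar\'e rank $k$. Over sectors in the unfolding parameter we construct maps from the unfolded moduli space to its irregular fiber which conjugate Schlesinger flows and Schlesinger transformations exactly to the Jimbo--Miwa--Ueno flow. These maps have a common asymptotic expansion with algebraic coefficients, and every other conjugacy tending to the identity has the same expansion. It is Gevrey of order $1/k$, and it is $k$-summable if two poles collide or if the rank is two. For a connection with irreducible monodromy, the resulting formal unfolding converges if and only if the Stokes matrices are trivial. Hence an unfolding of the generalized isomonodromic deformation compatible with the theory of Hurtubise, Lambert and Rousseau, as sought by Inaba, exists on sectors and in general does not exist on a disk.
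\end{abstract}

\maketitle

\section*{Introduction}

The aim of this paper is to describe, at the level of solutions and to all orders, what becomes of an isomonodromic deformation when several poles merge into an irregular singular point. As differential equations, the Schlesinger equations degenerate to the Jimbo--Miwa--Ueno equations \cite{JMU}. The first cases go back to Painlev\'e and Garnier, and a general treatment is given in \cite{GMR}. Solutions are harder to follow, because the exponents tend to infinity and the local monodromy matrices have no limit.

For linear equations, the relation between monodromy and Stokes matrices under confluence was studied by Ramis \cite{Ramis} and Glutsyuk \cite{Glutsyuk}. Unfolded Stokes matrices were introduced by Lambert and Rousseau \cite{LR} in Poincar\'e rank one, where they also obtained summability in the parameter. Hurtubise, Lambert and Rousseau \cite{HLR} defined them in every Poincar\'e rank, and their realization is treated in \cite{HR}. On the nonlinear side, Kitaev \cite{Kitaev} obtained solutions of the fifth Painlev\'e equation as limits of iterated Schlesinger transforms of solutions of the sixth. The same confluence is studied through character varieties in \cite{Klimes1} and \cite{PR}. For $\mathfrak{sl}_2$-connections, Klime\v{s} \cite{Klimes2} constructed confluent Stokes data in great generality and showed that they are constant along a given holomorphic family of isomonodromic deformations. Hiroe and Yamakawa \cite{HY} constructed algebraically birational maps from wild to tame character varieties.

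Inaba \cite{Inaba} formulated the general problem in terms of moduli. He constructed a smooth family of moduli spaces joining regular singular connections to irregular ones, and a local holomorphic extension of the Jimbo--Miwa--Ueno deformation to this family. His extension depends on choices and is not expected to be integrable. What he had hoped for was an extension compatible with the theory of \cite{HLR}. He also pointed to a basic difficulty: the irregular deformation has many more independent variables than the regular one.

We work in the following setting. Fix a smooth projective curve $C$, a point $o$ with a local coordinate $z$, a rank $r\geq2$, and polynomials
\[
 p(w)=\prod_{j=1}^s(w-\alpha_j)^{m_j},\qquad P_\epsilon(z)=\prod_{j=1}^s(z-\epsilon\alpha_j)^{m_j}
\]
of degree $m=k+1$, where $s\geq 2$ and the $\alpha_j$ are distinct. The unfolding used in \cite{Inaba} is $p=w^m-1$. We consider connections whose exponents along $P_\epsilon=0$ are
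\[
 \omega_a=\frac{\nu_a(z)\,dz}{P_\epsilon(z)},\qquad \nu_a(z)=\sum_{l=0}^k\nu_{a,l}z^l\qquad(1\leq a\leq r),
\]
with distinct $\nu_a(0)$, and which have fixed exponents along another divisor $D'$. Put $\lambda_a=\nu_{a,k}$ and, for $\epsilon\neq0$, $\kappa_{aj}=\res_{\epsilon\alpha_j}\omega_a$. Let $M$ be Inaba's moduli space of these connections, with $\epsilon$ and $\nu$ varying. Let $M_0$ be its part over $\epsilon=0$, and $\widehat M$ the formal completion along $M_0$. On $M_0$ we have the Jimbo--Miwa--Ueno splitting $\Psi_0$.

Two connections are \emph{isomonodromic} if they have the same monodromy, Stokes data and numbers $e^{2\pi i\kappa_{aj}}$; see Definition \ref{def:iso}, which also covers resonant exponents. This relation includes the continuous isomonodromic deformations. It also includes the Schlesinger transformations \cite{JM}, which shift the $\kappa_{aj}$ by integers. Our main result is as follows.

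\begin{theorem}\label{thm:main}
Let $x_0\in M_0$ have exponents $\nu^0$.
\begin{enumerate}
\item There is a canonical retraction $\widehat\Sigma\colon\widehat M\to M_0$ which preserves $\nu$ and is algebraic on every infinitesimal neighborhood of $M_0$. It identifies $\widehat M$ with $M_0\times\operatorname{Spf}\C[[\epsilon]]$.
\item A punctured disk in the $\epsilon$-plane is covered by finitely many sectors $S$ with the following property. Over $\epsilon\in S$ and $\nu$ near $\nu^0$ there are an open set $M_S\subset M$ and a holomorphic map $\Sigma_S\colon M_S\to M_0$, preserving $\nu$, such that the Stokes data of $\Sigma_S(x)$ are the unfolded Stokes data of $x$. The map $\Sigma_S$ takes isomonodromic connections to isomonodromic connections, and $(\Sigma_S,\epsilon)$ is an open embedding. For very general $\nu$, it identifies the complement of an analytic subset in the fiber $M_{\epsilon,\nu}$ with the whole fiber $M_{0,\nu}$.
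\item Near $x_0$, the set $M_S$ contains all points with $\epsilon\in S$, and $\Sigma_S$ has $\widehat\Sigma$ as its Gevrey asymptotic expansion of order $1/k$. If $s=2$ or $r=2$, then $\widehat\Sigma$ is $k$-summable in all but finitely many directions, and its sums are maps $\Sigma_S$.
\item Let $\Sigma'$ be a holomorphic map to $M_0$, defined near $x_0$ over any subsector of $S$. Suppose that it preserves $\nu$, tends uniformly to the identity as $\epsilon\to0$, and takes isomonodromic connections to isomonodromic connections. Then $\Sigma'-\Sigma_S=O(e^{-c/|\epsilon|})$ near $x_0$ for some $c>0$. In particular $\Sigma'$ is asymptotic to $\widehat\Sigma$.
\item Suppose that $x_0$ has irreducible monodromy, or more generally satisfies Assumption \ref{ass:simple}. Then the formal arc $\widehat\Sigma^{-1}(x_0)$ converges if and only if the Stokes matrices of $x_0$ at $o$ are trivial.
\end{enumerate}
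\end{theorem}

Pulling back $\Psi_0$ and $\partial/\partial\epsilon$ by $(\Sigma_S,\epsilon)$ gives a splitting $\Psi_S$. It lifts every vector field in $(\epsilon,\nu)$ along which the $\lambda_a$ are constant.

\begin{corollary}\label{cor:main}
The splitting $\Psi_S$ is integrable, extends $\Psi_0$ continuously, and preserves the unfolded Stokes data together with the connection away from the colliding poles. Suppose that $x_0$ satisfies Assumption \ref{ass:simple} and has a nontrivial Stokes matrix at $o$. Then no splitting holomorphic on a full neighborhood of $x_0$ in $M$ preserves these data over a sector, even if it is only required to lift the $\nu$-directions.
\end{corollary}

The theorem shows where the missing independent variables come from. Suppose that all $m_j=1$. The Schlesinger transformations at the colliding poles which fix the $\lambda_a$ form a lattice of rank $rk$, and $rk$ is the number of irregular times $\nu_{a,l}$, $l<k$. Each generator moves $\nu$ by $O(\epsilon)$. By (2) and (3), a composition of arbitrarily many of them which stays near $x_0$ agrees with the Jimbo--Miwa--Ueno flow up to $O(\epsilon)$, and agrees with it exactly after the change of variables $\Sigma_S$.

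The formal construction rests on the remark that, when $\epsilon$ is nilpotent, the unfolded connection has a single pole at $o$ and differs from an irregular connection only in its lattice there. For the sectorial construction we use flags of solutions along the separatrices of $P_\epsilon\partial_z$. This idea is due to \cite{HLR}, and for simple poles the local correspondence underlying (2) is essentially contained in \cite{HLR} and \cite{HR}. The main new assertions are (1), (3), (4) and (5).

We do not decide summability when both $r\geq3$ and $s\geq3$. Assumption \ref{ass:simple} fails when $C=\mathbb P^1$ and $\deg D'\leq1$. Some such restriction is necessary, because the confluence of the Gauss equation to the Kummer equation is rigid.

Section \ref{sec:formal} constructs $\widehat\Sigma$. Section \ref{sec:flags} defines the unfolded Stokes flags, allowing multiple poles. In section \ref{sec:sector} we construct $\Sigma_S$, and in section \ref{sec:asymptotic} we determine its asymptotic expansion. Section \ref{sec:divergence} treats uniqueness and divergence and completes the proofs.

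\section{Algebraic construction of a formal trivialization of the unfolded moduli space}\label{sec:formal}

\subsection{Setting of the moduli space}

We take $z$ to be a rational function which is a coordinate on a small disk $\Delta$ centered at $o$, and put $D_\epsilon=\{P_\epsilon=0\}\subset\Delta$. The divisor $D'$, which may be empty, lies outside $\overline\Delta$. At each of its points we fix unramified exponents with distinct leading coefficients. We also fix the degree of the bundles and a stability parameter. Let $\N$ be the space of tuples $\nu$ for which the $\nu_a(0)$ are distinct and $\sum_a\lambda_a$ has the value prescribed by the Fuchs relation. By the residue theorem,
\begin{equation}\label{eq:kappa}
 \sum_j\kappa_{aj}=\lambda_a,\qquad
 \kappa_{aj}=\sum_{l=0}^k\nu_{a,l}\,\epsilon^{l-k}\res_{\alpha_j}\frac{w^l\,dw}{p(w)}.
\end{equation}

\begin{definition}
A connection has \emph{type} $(\epsilon,\nu)$ if, in some frame near $D_\epsilon$,
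\[
 \nabla=d-A(z)\frac{dz}{P_\epsilon(z)},\qquad A\equiv\Diag(\nu_a)\pmod{P_\epsilon}.
\]
We call such a frame \emph{adapted}. For a family, it is required to exist locally on the base.
\end{definition}

Up to a sign, these are the connections of \cite[Definition 2.3]{Inaba}, since the auxiliary endomorphism used there is determined by $\nabla$. By \cite[Theorem 2.11]{Inaba}, the stable ones have a moduli space $M$ which is smooth and quasi-projective over an \'etale neighborhood of $\{0\}\times\N$ in $\C\times\N$. Its fibers have constant dimension, and universal families exist \'etale locally. When $p$ has multiple roots, we restrict the family in which all $m$ roots are independent.

The splitting $\Psi_0$ lifts to $M_0$ the vector fields on $\N$ along which the $\lambda_a$ are constant. We use its two standard descriptions (\cite{JMU}, \cite{Boalch1}, \cite{IS}, \cite[\S5.2]{Inaba}). First, the deformation in the direction $\Psi_0(v)$ over $\C[h]/(h^2)$ is trivialized by a gauge transformation $1+hB$ with a pole only at $o$. Second, the leaves of $\Psi_0$ are the families along which the analytic connection on $C\setminus\{o\}$, together with its Stokes flags at $o$, is locally constant.

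\subsection{Change of lattice over a nilpotent base}

The following formal normal form is a version of \cite[Theorem 3.2]{HLR}.

\begin{lemma}\label{lem:normal}
Let $R$ be a $\C$-algebra which is complete and separated with respect to an element $\epsilon$. Let $\nu_a\in R[z]$ be such that $\nu_a(0)-\nu_b(0)$ is a unit for $a\neq b$. Put $P=P_\epsilon$.
\begin{enumerate}
\item If $A\in M_r(R[[z]])$ is congruent to $\Diag(\nu_a)$ modulo $P$, then there is $\widehat H\in GL_r(R[[z]])$ with $P\widehat H'=A\widehat H-\widehat H\Diag(\nu_a)$.
\item If $\epsilon$ is nilpotent, then every solution $X\in M_r(R((z)))$ of $PX'=[\Diag(\nu_a),X]$ is a constant diagonal matrix.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A=\Lambda+P^nB$ with $n\geq1$, where $\Lambda\equiv\Diag(\nu_a)$ is diagonal and $B$ is off-diagonal. The gauge transformation $1+P^nX$ replaces $A$ by a matrix congruent to
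\[
 \Lambda+P^n\big(B+[\Lambda,X]-nP'X\big)\pmod{P^{n+1}}.
\]
Since $m\geq2$, we have $P'\in(z,\epsilon)$. So $\nu_a-\nu_b-nP'$ is a unit for $a\neq b$, and an off-diagonal $X$ removes $B$ modulo $P$. The product of these transformations converges and reduces $A$ to $\Diag(\nu_a+Pf_a)$. The transformation $\Diag(\exp\int_0^zf_a\,dz)$ completes the proof of (1).

For (2), let $a\neq b$ and suppose that $X_{ab}$ has coefficients in $\epsilon^nR$. Modulo $\epsilon^{n+1}$ it satisfies $z^mX_{ab}'=(\nu_a-\nu_b)X_{ab}$, and the lowest order term shows that it vanishes. By induction $X_{ab}=0$. The diagonal entries have zero derivative.
\end{proof}

\begin{proposition}\label{prop:formal}
Let $(E,\nabla)$ be a family of connections of type $(\epsilon,\nu)$ over a noetherian $\C$-algebra $R$ in which $\epsilon$ is nilpotent. There is exactly one vector bundle $E'\subset E(*o)$, equal to $E$ away from $o$, on which $\nabla$ has type $(0,\nu)$. It agrees with $E$ modulo $\epsilon$. The assignment $E\mapsto E'$ defines compatible algebraic isomorphisms
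\[
 M\otimes\C[\epsilon]/(\epsilon^N)\xrightarrow{\ \sim\ }M_0\times\operatorname{Spec}\C[\epsilon]/(\epsilon^N).
\]
\end{proposition}

\begin{proof}
We may work locally on $\operatorname{Spec}R$. Put $\omega_a^0=\nu_a\,dz/z^m$. Since $\deg\nu_a\leq m-1$, the form $\omega_a-\omega_a^0$ lies in $\epsilon z^{-2}R[z^{-1}]dz$. Hence
\begin{equation}\label{eq:g}
 g_a=\exp\int_\infty^z(\omega_a-\omega_a^0)
\end{equation}
is a unit in $1+\epsilon z^{-1}R[z^{-1}]$. By Lemma \ref{lem:normal} (1), the completion of $E$ at $o$ has a frame $e_a$ with $\nabla e_a=-\omega_ae_a$. The sections $e'_a=g_ae_a$ satisfy $\nabla e'_a=-\omega^0_ae'_a$. Let $E'$ consist of the sections of $E(*o)$ whose expansions lie in $\bigoplus_aR[[z]]e'_a$. This is a vector bundle of type $(0,\nu)$.

The completion of any other such bundle also has a frame satisfying the equations of the $e'_a$. By Lemma \ref{lem:normal} (2) the two frames differ by constants, which proves uniqueness. The construction therefore globalizes and commutes with base change. It preserves degree and stability because it is the identity modulo $\epsilon$. Multiplication by $g_a^{-1}$ gives its inverse.
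\end{proof}

We denote the resulting retraction by $\widehat\Sigma\colon\widehat M\to M_0$. Pulling back $\Psi_0$ and $\partial/\partial\epsilon$ by $(\widehat\Sigma,\epsilon)$ gives a formal splitting $\widehat\Psi$.

\section{Flags of solutions of an unfolded linear differential equation}\label{sec:flags}

\subsection{The time coordinate}

Let $\widetilde\C$ be the universal cover of $\C^*$ with its flat metric, and put $z_0(t)=e^{\pi i/k}(kt)^{-1/k}$ for $t\in\widetilde\C$. Near $w=\infty$ we have
\[
 \sigma(w):=\int_\infty^w\frac{dw}{p(w)}=-\frac{1}{kw^k}\big(1+O(1/w)\big).
\]
Its inverse is $w(\sigma)=z_0(\sigma)\,\zeta(1/z_0(\sigma))$, where $\zeta$ is a holomorphic germ with $\zeta(0)=1$. It is defined for $\sigma\in\widetilde\C$ with $|\sigma|<c_0$, for some $c_0>0$. The function
\[
 z_\epsilon(t)=\epsilon\,w(\epsilon^kt)=z_0(t)\,\zeta\big(\epsilon/z_0(t)\big)
\]
solves $dz/dt=P_\epsilon(z)$. For $|\epsilon^kt|<c_0$ it is holomorphic in $\epsilon$, including at $\epsilon=0$.

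Put $\rho_j=\res_{\alpha_j}dw/p$. Let $\Theta_p$ be the set of $\phi\in\R$ such that the line $e^{i\phi}\R$ contains a nonzero number of the form $2\pi i\sum_{j\in K}\rho_j$ with $K\subset\{1,\dots,s\}$. It is discrete and $\pi$-periodic. Let $\Omega_\epsilon$ be the complement in $\widetilde\C$ of the slits
\[
 |t|\geq c_0|\epsilon|^{-k},\qquad \arg t+k\arg\epsilon\in\Theta_p,
\]
and let $d(t)$ be the distance from $t$ to the union of the slits and the origin. For $\epsilon=0$ there are no slits.

\begin{lemma}\label{lem:time}
At least one $\rho_j$ is nonzero. The function $z_\epsilon$ extends holomorphically to $\Omega_\epsilon$, and
\[
 |z_\epsilon(t)|\leq K_0\big(|\epsilon|+d(t)^{-1/k}\big)
\]
with a constant $K_0$ depending only on $p$.
\end{lemma}

\begin{proof}
If all $\rho_j$ vanished, $\sigma$ would be a rational function of degree $m-s<k$ with a zero of order $k$. This is impossible.

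For the other assertions we may take $\epsilon=1$ by scaling. The trajectory $u\mapsto w(ue^{i\phi})$ exists for all $u>0$ unless it returns to $\infty$ at a finite time $u_0$. In that case it is a simple closed curve through $\infty$, and the residue theorem gives $u_0e^{i\phi}=\pm2\pi i\sum_{j\in K}\rho_j$ for some $K$. So $w$ continues along every ray with $\phi\notin\Theta_p$, and hence to $\Omega_1$. Finally, if $w_1=w(t)$ is large, the solution through $w_1$ becomes infinite at distance $|\sigma(w_1)|=O(|w_1|^{-k})$ from $t$. Thus $d(t)=O(|w_1|^{-k})$.
\end{proof}

Let $\phi\notin\Theta_p$. The images under $w$ of the rays $\arg\sigma=\phi+n\pi$, $n\in\Z/2k$, are the $2k$ separatrices at infinity of the real flow of $e^{i\phi}p(w)\partial_w$, and none of them is homoclinic. We use the following description of such a flow (\cite{DES}, \cite[\S2]{BD}).
\begin{itemize}
\item Each separatrix lands at a zero of $p$.
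\item The complement of the separatrices and the zeros is a union of \emph{zones}. The time coordinate identifies each zone with a strip or a half-plane, in which the trajectories are parallel lines. Each boundary line consists of two consecutive separatrices joined at $w=\infty$.
\item A simple zero is attracting or repelling. At a zero of multiplicity $m_j\geq2$, trajectories arrive and leave along $2(m_j-1)$ alternating directions. The trajectories in a small sector between two consecutive directions leave along one and return along the other.
\end{itemize}
By Lemma \ref{lem:time} and Montel's theorem on bounded functions in a sector, the landing is uniform for $\phi$ in a compact interval disjoint from $\Theta_p$.

\subsection{Systems with nearly constant coefficients}

Fix $\nu^0\in\N$, and put $\ell_a=\nu^0_a(0)$ and $L=\Diag(\ell_a)$. Let $\Theta_L$ be the set of $\theta\in\R$ for which two of the numbers $\re(e^{i\theta}\ell_a)$ coincide. For $\theta\notin\Theta_L$, the \emph{$\theta$-order} lists the indices by increasing $\re(e^{i\theta}\ell_a)$. Write the coordinates of $\C^r$ in this order. We call a complete flag \emph{$\delta$-standard} if, for each $q$, its $q$-dimensional member is the graph of a map $X\colon\C^q\to\C^{r-q}$ of Hilbert--Schmidt norm at most $\delta$.

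The next lemma is a form of the roughness of exponential dichotomies \cite{Coppel}.

\begin{lemma}\label{lem:cone}
Let $0<\delta\leq1$, and let $\theta$ range over a compact set disjoint from $\Theta_L$. There are $\eta,c>0$ such that the following holds for every system $dY/du=e^{i\theta}A(u)Y$ on a real interval with $\|A-L\|\leq\eta$.
\begin{enumerate}
\item A flag of solutions which is $\delta$-standard at $u$ is $\delta$-standard at every $u'\leq u$. Two such flags are at distance $O(e^{-c(u-u')})$ at $u'$.
\item On $[0,\infty)$, exactly one flag of solutions is $\delta$-standard everywhere. Its $q$-dimensional member consists of the solutions which are $O(e^{\beta_qu})$, where $\beta_q$ is the mean of the $q$-th and $(q+1)$-st of the numbers $\re(e^{i\theta}\ell_a)$. It is holomorphic in any parameters on which $A$ depends holomorphically.
\end{enumerate}
\end{lemma}

\begin{proof}
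Write $e^{i\theta}A$ in blocks $A_{11},\dots,A_{22}$ of sizes $q$ and $r-q$. The graph of $X(u)$ is a space of solutions if and only if
\[
 X'=A_{21}+A_{22}X-XA_{11}-XA_{12}X.
\]
For $A=L$, the right side is a diagonal linear operator whose eigenvalues have real part at least $2c$, for some $c>0$. The remainder and its Lipschitz constant are $O(\eta)$ on $\|X\|\leq1$. For small $\eta$ we therefore have $\|X\|'>0$ on the sphere $\|X\|=\delta$, and $\|X_1-X_2\|'\geq c\|X_1-X_2\|$ inside it. This proves (1).

By (1), the flag which equals the coordinate flag at $u=T$ converges as $T\to\infty$, uniformly in parameters, to the unique everywhere $\delta$-standard flag. The substitution $(Y_1,Y_2)\mapsto(Y_1,Y_2-XY_1)$ makes the system block triangular, with diagonal blocks within $O(\eta)$ of those of $e^{i\theta}L$. This gives the characterization by growth.
\end{proof}

We call the flag in (2) the \emph{growth flag}. For a system on a complex domain, two parallel rays have the same growth flag provided the coefficients are bounded between them.

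\subsection{Unfolded Stokes flags}

A \emph{chart} is a pair of compact intervals $I\subset\R\setminus\Theta_L$ and $J\subset\R\setminus\Theta_p$ of positive length. Its sector is
\[
 S=\{\epsilon\mid 0<|\epsilon|<\epsilon_0,\ k\arg\epsilon\in\operatorname{int}(J-I)\},
\]
and we denote the chart by $S$ as well. Every direction lies in such a sector, so finitely many of them cover a punctured disk. From now on $\epsilon_0$ is small and $\nu$ is close to $\nu^0$.

For $\epsilon\in S$, choose $\theta\in I$ with $\theta+k\arg\epsilon\in J$. For $\epsilon=0$, choose any $\theta\in I$. Let $\gamma_n$, $n\in\Z/2k$, be the image under $z_\epsilon$ of the ray $\arg t=\theta+n\pi$. It comes from infinity, stays in $\Delta$ after a bounded time, and lands on $D_\epsilon$. In an adapted frame, the horizontal sections of a connection of type $(\epsilon,\nu)$ satisfy
\begin{equation}\label{eq:system}
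 dY/dt=A(z_\epsilon(t))\,Y.
\end{equation}
At the landing point $A$ is close to $L$. So Lemma \ref{lem:cone}, applied to a tail of the ray, defines a growth flag $\F_n$ along $\gamma_n$. It is independent of the frame and holomorphic in families. We label its graded pieces $\gr_a\F_n$ according to the $(\theta+n\pi)$-order.

The flag $\F_n$ does not depend on $\theta$. Indeed, let $\theta'$ be another choice. The landing is uniform on the sector between the two rays. From any distant point of this sector we can draw a ray parallel to the first one, so the flag defined by $\theta$ is $\delta$-standard at that point. By uniqueness it is also the flag defined by $\theta'$. In particular, enlarging $I$ and $J$ does not change the flags.

\begin{definition}
A \emph{chain} is a local system of rank $r$ on an annulus, with a complete flag $\F_n$ on each of $2k$ disjoint arcs $\gamma_n$ crossing it in cyclic order. The graded pieces are labeled as above. The chain is \emph{transversal} if $\F_n$ and $\F_{n+1}$ are opposite in the region between $\gamma_n$ and $\gamma_{n+1}$, for every $n$. The local system then splits in that region into lines $V_{n,a}$ with
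\[
 \gr_a\F_n\cong V_{n,a}\cong\gr_a\F_{n+1}.
\]
For each $a$ these lines glue to a rank one local system on the annulus. Its monodromy is the $a$-th \emph{multiplier}.
\end{definition}

A connection of type $(\epsilon,\nu)$ defines a chain near $\partial\Delta$, which we call its \emph{unfolded Stokes data}. We call the connection transversal if this chain is. The unfolded Stokes matrices are the transition matrices between consecutive splittings.

\section{Construction of the confluence map over a sector}\label{sec:sector}

\subsection{An unfolded Riemann--Hilbert correspondence}

We recall the classification of Birkhoff, Sibuya and Malgrange. See \cite{Sibuya}, \cite{BV} and \cite[Chapter II]{Sabbah}, and see \cite{Boalch2} for the language of flags.

\begin{theorem}\label{thm:classical}
Taking the chain is an equivalence from the groupoid of connections of type $(0,\nu)$ on $\Delta$ to the groupoid of transversal chains with multipliers $e^{2\pi i\lambda_a}$. The line $V_{n,a}$ is spanned by a solution which is asymptotic to the $a$-th formal solution on the closed sector between $\gamma_n$ and $\gamma_{n+1}$. A holomorphic family of exponents $\nu$ and such chains comes, locally on the base, from a holomorphic family of connections.
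\end{theorem}

\begin{proposition}\label{prop:RH}
Let $\epsilon\in S$. Taking the chain is an equivalence from the groupoid of transversal connections of type $(\epsilon,\nu)$ on $\Delta$ to the groupoid of transversal chains with multipliers $e^{2\pi i\lambda_a}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the data at each pole.}
Every trajectory of $e^{i\theta}P_\epsilon\partial_z$ which tends to a pole, forwards or backwards, carries a growth flag. We call these the \emph{end flags}.

At a pole with $m_j\geq2$, the asymptotic expansions of the solutions show that the end flag depends only on the tangent direction. The $2(m_j-1)$ end flags form the chain of this irregular singular point. By Theorem \ref{thm:classical}, the germ of the connection is equivalent to this transversal chain, whose multipliers are $e^{2\pi i\kappa_{aj}}$.

At a simple pole, put $\xi=z-\epsilon\alpha_j$ and $K=\Diag(\kappa_{aj})$, with the indices in the order of the end flag. Along a trajectory tending to the pole, $|\xi^{\kappa_{aj}}|$ is comparable to $|e^{\nu_a(\epsilon\alpha_j)t}|$. Hence, if $a$ precedes $b$ and $\kappa_{aj}-\kappa_{bj}$ is an integer, this integer is positive. By Levelt's normal form \cite{Levelt}, there is a fundamental solution $H(\xi)\xi^K\xi^N$, where $H$ is holomorphic and invertible, and $N$ is strictly upper triangular and commutes with $e^{2\pi iK}$. Its successive columns span the end flag. So this is a flag of local subsystems with graded monodromies $e^{2\pi i\kappa_{aj}}$.

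Every local system with such a flag arises in this way: choose a basis compatible with the flag and with the generalized eigenspaces of the monodromy, and take $H=1$. In such bases, an isomorphism of flagged local systems is an upper triangular matrix $U$ which commutes with $e^{2\pi iK}$ and intertwines the matrices $N$. It extends to the connections, because $\xi^KU\xi^{-K}$ is holomorphic and invertible.

Consequently, a connection of type $(\epsilon,\nu)$ is equivalent to a local system $V$ on $\Delta\setminus D_\epsilon$ with end flags of the kinds just described. We extend $V$ to $\C\setminus D_\epsilon$.

\emph{Step 2: splitting along the zones.}
By a \emph{split datum} we mean the following.
\begin{itemize}
\item Rank one local systems $\mathcal L_1,\dots,\mathcal L_r$ on $\C\setminus D_\epsilon$, where $\mathcal L_a$ has monodromy $e^{2\pi i\kappa_{aj}}$ around $\epsilon\alpha_j$.
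\item For each $n$, an automorphism $U_n$ of $\bigoplus_a\mathcal L_a|_{\gamma_n}$ which is unipotent and upper triangular for the $(\theta+n\pi)$-order.
\end{itemize}
We claim that transversal connections are equivalent to split data.

Consider a zone with $\gamma_n\cup\gamma_{n+1}$ as a boundary line. Its trajectories are parallel to this line, so their two end flags are $\F_n$ and $\F_{n+1}$. If the connection is transversal, these flags split $V$ into labeled lines on every zone. The splittings on the two sides of $\gamma_n$ both split $\F_n$. Gluing the lines through $\gr_a\F_n$ gives $\mathcal L_a$, and comparing the two splittings gives $U_n$. Around a simple pole, $\mathcal L_a$ is a graded piece of the end flag. Around a multiple pole, it is the local system defining the $a$-th multiplier. So it has the required monodromy.

Conversely, given a split datum, cut $\bigoplus_a\mathcal L_a$ along the $\gamma_n$ and reglue by the $U_n$. As end flags take the coordinate flags, in the $\theta$-order at forward ends and in the opposite order at backward ends. They are preserved by the $U_n$ of the separatrices landing there. At a multiple pole, consecutive end flags are opposite, since the local system is graded in the sector between them. The conditions of Step 1 therefore hold, and the connection obtained is transversal. The two constructions are inverse to each other.

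\emph{Step 3: restriction to a neighborhood of infinity.}
In the same way, a transversal chain with multipliers $e^{2\pi i\lambda_a}$ is equivalent to rank one local systems with these monodromies near $z=\infty$, together with automorphisms $U_n$. Since $\sum_j\kappa_{aj}=\lambda_a$, each of these local systems extends to $\C\setminus D_\epsilon$ with the prescribed local monodromies, uniquely up to unique isomorphism. Each $U_n$ extends uniquely along $\gamma_n$. This proves the proposition.
\end{proof}

\subsection{The confluence map and isomonodromy}

Let $x$ be a transversal connection of type $(\epsilon,\nu)$ on $C$. We replace its restriction to $\Delta$ by the connection of type $(0,\nu)$ which has the same chain, and denote the result by $\Sigma_S(x)$. The degree is unchanged, by the Fuchs relation. Let $M_S\subset M$ be the set of transversal $x$ for which $\Sigma_S(x)$ is stable.

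\begin{definition}\label{def:iso}
The \emph{monodromy data} of a connection with $\epsilon\in S$ consist of its analytic restriction to $C\setminus D_\epsilon$ and its labeled end flags. We compare them for different $\epsilon$ by moving $\epsilon$ inside $S$. For $\epsilon=0$ they consist of the analytic restriction to $C\setminus\{o\}$ and the chain. Two connections are \emph{isomonodromic} if their monodromy data are isomorphic.
\end{definition}

At a nonresonant simple pole, the end flag is determined by the monodromy and the numbers $e^{2\pi i\kappa_{aj}}$. So this is the usual notion.

\begin{proposition}\label{prop:sector}
\leavevmode
\begin{enumerate}
\item The set $M_S$ is open, and $(\Sigma_S,\epsilon)\colon M_S\to M_0\times S$ is a holomorphic open embedding. For given $\epsilon$ and very general $\nu$, it maps the transversal locus of $M_{\epsilon,\nu}$ onto $M_{0,\nu}$.
\item Two points $x,x'\in M_S$ are isomonodromic if and only if they have the same numbers $e^{2\pi i\kappa_{aj}}$ and $\Sigma_S(x),\Sigma_S(x')$ are isomonodromic.
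\end{enumerate}
\end{proposition}

\begin{proof}
The flags are holomorphic in $x$, so transversality fails on an analytic subset. By Theorem \ref{thm:classical}, the connections $\Sigma_S(x)$ locally form a holomorphic family. Stability is an open condition, so $M_S$ is open and $\Sigma_S$ is holomorphic. By Theorem \ref{thm:classical} and Proposition \ref{prop:RH}, $\Sigma_S$ is a bijection from isomorphism classes of transversal connections of type $(\epsilon,\nu)$ on $C$ to isomorphism classes of connections of type $(0,\nu)$. An injective holomorphic map between manifolds of equal dimension is an open embedding. For very general $\nu$, the Fuchs relation excludes proper subconnections in both types, so every connection is stable. This proves (1).

As $\epsilon$ and $\theta$ move within the chart, the separatrices move continuously and land uniformly. A constant split datum therefore gives constant monodromy data. By Step 3 above, a split datum amounts to a chain together with the numbers $e^{2\pi i\kappa_{aj}}$. This proves (2).
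\end{proof}

\section{Asymptotic expansion of the confluence map}\label{sec:asymptotic}

Let $x_0\in M_0$ lie over $\nu^0$. Choose coordinates $x=(y,\epsilon)$ on a neighborhood $U$ of $x_0$ in $M$, with $\nu$ among the coordinates $y$. Choose a universal family on $U$ with an adapted frame on $\Delta\times U$.

We fix finitely many charts whose sectors cover a punctured disk, and a direction $\theta_0\notin\Theta_L$. Take a small $\beta>0$ such that each chart remains a chart when $I$ and $J$ are enlarged by $2\beta$ on both sides. Take a small $\delta>0$. After shrinking $\Delta$ and $U$, we may assume that $\|A-L\|\leq\eta$ on $\Delta\times U$. Here $\eta$ is given by Lemma \ref{lem:cone} for both $\delta$ and $1$, and for all directions congruent modulo $\pi$ to $\theta_0$ or to a point of an enlarged $I$. By Lemma \ref{lem:time}, there is $R$ such that $z_\epsilon(t)\in\Delta$ whenever $d(t)\geq R$ and $\epsilon$ is small.

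\subsection{Comparison of different sectors}

\begin{lemma}\label{lem:lines}
There are $R_1,c_1>0$ with the following property. Every $x\in U$ with $\epsilon\in S\cup\{0\}$ small is transversal. At every $t$ with
\[
 \theta+n\pi\leq\arg t\leq\theta+(n+1)\pi,\qquad R_1\leq|t|\leq c_1|\epsilon|^{-k},
\]
the line $V_{n,a}$ is within $O(\delta)$ of the $a$-th coordinate axis.
\end{lemma}

\begin{proof}
Put $R_1=R/\sin\beta$ and $c_1=\frac12c_0\sin\beta$, and rotate $t$ so that $\theta+n\pi=0$. Consider the ray $t+ue^{i\beta}$, $u\geq0$. Its distance from the origin is at least $|t|\sin\beta\geq R$. It stays within $|t|$ of the ray of argument $\beta$ from the origin, whose distance from the slits is at least $c_0|\epsilon|^{-k}\sin\beta$. So $d\geq R$ along it, and Lemma \ref{lem:cone} applies to \eqref{eq:system} on the whole ray.

The two rays are parallel, and the growth flag of the second is $\F_n$. Hence $\F_n$ is $\delta$-standard at $t$. Using the direction $\pi-\beta$, we find in the same way that $\F_{n+1}$ is $\delta$-standard at $t$ for the opposite order. For small $\delta$ two such flags are opposite, and the lines they determine are within $O(\delta)$ of the axes.
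\end{proof}

For $l\in\Z/2k$, choose $n$ with $\theta+n\pi\leq\theta_0+l\pi\leq\theta+(n+1)\pi$. Let $\G^S_l(x)$ be the flag obtained by listing the lines $V_{n,a}$ in the $(\theta_0+l\pi)$-order. The index $n$ is ambiguous only if $\theta_0+l\pi\in I+n'\pi$ for some $n'$, and then both choices give $\F_{n'}$. So $\G^S_l$ is well defined and holomorphic. We regard it as a flag in the fiber $\C^r$ at the fixed point $z_0(R_1e^{i(\theta_0+l\pi)})$.

By Theorem \ref{thm:classical}, for a connection of type $(0,\nu)$ this rule produces its chain $\G=(\G_l)$ in the direction $\theta_0$. Therefore $\Sigma_S(x)$ is the connection which agrees with $x$ outside $\Delta$ and whose chain in the direction $\theta_0$ is $\G^S(x)$.

\begin{lemma}\label{lem:flat}
Uniformly in $y$, we have $\G^S(y,\epsilon)\to\G(y,0)$ as $\epsilon\to0$ in $S$. On the intersection of two sectors, the distance between $\G^S$ and $\G^{S'}$ is $O(e^{-c|\epsilon|^{-k}})$ for some $c>0$.
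\end{lemma}

\begin{proof}
By Lemma \ref{lem:lines}, both $\G_l^S$ and $\G_l^{S'}$ are $1$-standard on the segment $\arg t=\theta_0+l\pi$, $R_1\leq|t|\leq c_1|\epsilon|^{-k}$. Lemma \ref{lem:cone} (1) gives the second assertion. For fixed $T$ and small $\epsilon$, it also shows that $\G^S_l$ is within $O(e^{-cT})$ of the flag obtained by transporting the coordinate flag from $|t|=T$. The latter is continuous in $(y,\epsilon)$ up to $\epsilon=0$. Letting $T\to\infty$ gives the first assertion.
\end{proof}

We use the Ramis--Sibuya theorem \cite[Chapter XI]{HS}, as was done in \cite{LR} for $k=1$. Let bounded holomorphic functions $f_S$, with values in a Banach space, be given on finitely many sectors covering a punctured disk. Suppose that their differences are $O(e^{-c|\epsilon|^{-k}})$. The theorem states that they have a common Gevrey expansion of order $1/k$: on closed subsectors,
\[
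 \Big\|f_S-\sum_{n<N}f_n\epsilon^n\Big\|\leq K^{N+1}\,\Gamma(1+N/k)\,|\epsilon|^N\qquad(N\geq0).
\]

\subsection{Identification of the expansion}

\begin{proposition}\label{prop:gevrey}
After shrinking $U$, the set $M_S$ contains $U\cap\{\epsilon\in S\}$, and $\Sigma_S$ has the Gevrey expansion $\widehat\Sigma$ of order $1/k$, uniformly in $y$.
\end{proposition}

\begin{proof}
\emph{Step 1: existence of an expansion.}
Let $x$ be near $x_0$, and let $\G$ be an arbitrary tuple of $2k$ flags near $\G(x_0)$. Together with the local system of $x$ near $\partial\Delta$, it forms a transversal chain. Write its multipliers as $e^{2\pi i\lambda'_a}$, with $\lambda'_a$ near $\lambda_a$. Their product is the determinant of the monodromy, so $\sum\lambda'_a=\sum\lambda_a$. Replace the top coefficients of $\nu$ by the $\lambda'_a$ and apply Theorem \ref{thm:classical}. We obtain a holomorphic map $(x,\G)\mapsto\Rec(x,\G)\in M_0$. We also obtain an isomorphism $G(x,\G)$ from $x$ to $\Rec(x,\G)$ outside a smaller fixed disk, holomorphic in $(x,\G)$.

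By Lemma \ref{lem:flat}, we may substitute $\G=\G^S(x)$ for small $\epsilon$. This gives
\[
 \Sigma_S(x)=\Rec(x,\G^S(x)),\qquad G_S(x):=G(x,\G^S(x)).
\]
In particular $\Sigma_S(x)$ is stable. The maps $\Rec$ and $G$ do not depend on $S$. So Lemma \ref{lem:flat} and the Ramis--Sibuya theorem show that $\Sigma_S$ and $G_S$, written in local coordinates and frames, have Gevrey expansions $\widetilde\Sigma$ and $\sum_nG_n\epsilon^n$ independent of $S$.

\emph{Step 2: $G_S$ is bounded for $|z|\geq|\epsilon|^{1/m}$.}
Being horizontal, $G_S$ extends to this region. There we have $|t|=O(|\epsilon|^{-k/m})$, and the time coordinates for $P_\epsilon$ and for $z^m$ have ratio $1+o(1)$. We apply Lemma \ref{lem:lines} to $x$. We also apply it to $\Sigma_S(x)$, for which $\theta$ may vary in the enlarged interval.

Between $\gamma_n$ and $\gamma_{n+1}$, let $H$ and $H^0$ be the matrices with diagonal entries $1$ whose columns span the lines $V_{n,a}$ of the two connections. They and their inverses are bounded. Since $G_S$ matches the lines,
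\[
 G_S=H^0\Diag(d_a)H^{-1}
\]
for some functions $d_a$. If $f$ times the $a$-th column of $H$ is horizontal, then
\[
 d\log f=(AH)_{aa}\,\frac{dz}{P_\epsilon}=\omega_a+O(1)\,dz,
\]
because the frame is adapted. The same holds for $H^0$ and $\omega^0_a$. Hence
\[
 d\log d_a=\omega_a^0-\omega_a+O(1)\,dz=O\big(1+|\epsilon|\,|z|^{-m-1}\big)\,dz.
\]
The $d_a$ are bounded on $|t|=R_1$. Integrating inwards along the images of the rays $\arg t=\text{const}$, which are nearly radial, gives $\log|d_a|\leq O(1+|\epsilon||z|^{-m})=O(1)$.

\emph{Step 3: the expansion is meromorphic.}
By Cauchy's inequality on the circle $|z|=|\epsilon|^{1/m}$, the coefficient of $z^{-l}$ in the Laurent series of $G_S$ is $O(|\epsilon|^{l/m})$. So the coefficient of $z^{-l}$ in $G_n$ vanishes for $l>mn$, and $G_n$ is meromorphic at $o$.

Fix $y$ and work over $\C[\epsilon]/(\epsilon^N)$. Then $\sum G_n\epsilon^n$ is a meromorphic, hence algebraic, isomorphism on $C\setminus\{o\}$ between the connections $x$ and $\widetilde\Sigma(x)$. The second has type $(0,\nu)$, since $\Sigma_S$ preserves $\nu$. The uniqueness in Proposition \ref{prop:formal} gives $\widetilde\Sigma=\widehat\Sigma$.
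\end{proof}

\begin{corollary}\label{cor:sum}
If $s=2$ or $r=2$, then for all but finitely many directions $\psi$ the series $\widehat\Sigma$ is $k$-summable in the direction $\psi$ on a neighborhood of $x_0$. Its sum is $\Sigma_S$ for a suitable chart.
\end{corollary}

\begin{proof}
Suppose that $s=2$. The components of $\R\setminus\Theta_p$ then have length $\pi$. Let $\phi$ be the midpoint of one of them. For all but finitely many directions we have $\phi-k\psi\notin\Theta_L$. Choose $I$ containing $\phi-k\psi$ in its interior, and let $J$ be almost the whole component. Then $S$ contains a sector of opening greater than $\pi/k$ bisected by $\psi$. Any chart may be included in the covering used above, so Proposition \ref{prop:gevrey} applies to $S$. A function with a Gevrey expansion of order $1/k$ on such a sector is the $k$-sum of that expansion. If $r=2$, the components of $\R\setminus\Theta_L$ have length $\pi$, and we exchange the roles of $I$ and $J$.
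\end{proof}

\section{Uniqueness and divergence of the canonical unfolding}\label{sec:divergence}

\subsection{Bounded functions of the monodromy data}

Choose coordinates $(\xi,\nu')$ on $M_0$ near $x_0$, where $\nu'=(\nu_{a,l})_{l<k}$ and $\xi$ is a complete system of first integrals of $\Psi_0$. The $\lambda_a$ are functions of $\xi$. By Theorem \ref{thm:classical}, two points near $x_0$ in $M_0$ are isomonodromic exactly when they have the same $\xi$.

\begin{proposition}\label{prop:rigid}
Let $S'\subset S$ be an open subsector, and let $f$ be a bounded holomorphic function on $U\cap\{\epsilon\in S'\}$ which takes equal values at isomonodromic points. Then there are a holomorphic function $f_0(\xi)$ and $c>0$ such that, near $x_0$,
\[
 f=f_0\circ\Sigma_S+O(e^{-c/|\epsilon|}).
\]
\end{proposition}

\begin{proof}
The map $\Sigma_S(\cdot,\epsilon)$ tends uniformly to the identity. So, for small $\epsilon$, we may use it to regard $f$ as a bounded function of $(\xi,\nu',\epsilon)$, with $(\xi,\nu')$ in a fixed polydisk. By Proposition \ref{prop:sector} (2), it depends only on $\xi$ and the numbers $e^{2\pi i\kappa_{aj}}$. We make the estimates on a smaller polydisk.

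For polynomials $Q$ of degree less than $k$, the residues of $Q\,dw/p$ take all values with sum zero. So this space of polynomials has a basis $Q_1,\dots,Q_k$ for which all the residues are integers. Let $v$ be the vector in the $\nu'$-space which adds $\epsilon^kQ_l(z/\epsilon)$ to one of the $\nu_a$. Its norm is $O(|\epsilon|)$, and by \eqref{eq:kappa} translation by $v$ changes the $\kappa_{aj}$ by integers. The function
\[
 F(\tau)=f(\xi,\nu'+\tau v,\epsilon)-f(\xi,\nu',\epsilon)
\]
is therefore bounded on a disk of radius $T=c'/|\epsilon|$ and vanishes at the integers in it. Dividing by a Blaschke product gives
\[
 |F'(0)|\leq\frac{\sup|F|}{T}\prod_{0<|n|\leq T/2}\frac{|n|}{T}=O(2^{-T}).
\]
The $rk$ vectors $v$ form a basis whose matrix has inverse $O(|\epsilon|^{-k})$. Hence $\partial f/\partial\nu_{a,l}=O(e^{-c/|\epsilon|})$ for $l<k$.

By \eqref{eq:kappa}, the vector field
\[
 \epsilon\frac{\partial}{\partial\epsilon}+\sum_{a,\,l<k}(k-l)\,\nu_{a,l}\frac{\partial}{\partial\nu_{a,l}}
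\]
annihilates the $\kappa_{aj}$, so it annihilates $f$. Thus $\epsilon\,\partial f/\partial\epsilon=O(e^{-c/|\epsilon|})$ as well. It follows that $f$ converges as $\epsilon\to0$, with an error of this order, to a function independent of $\nu'$.
\end{proof}

\subsection{Divergence and the proof of Theorem \ref{thm:main}}

\begin{assumption}\label{ass:simple}
The only endomorphisms of the local system of $x_0$ on $C\setminus(\{o\}\cup D')$ which preserve the Stokes flags at the multiple points of $D'$ are the scalars.
\end{assumption}

\begin{proposition}\label{prop:diverge}
Suppose that $x_0$ satisfies Assumption \ref{ass:simple}. Let $v$ be either $\partial/\partial\epsilon$ or $v_0=\sum_a\ell_a\,\partial/\partial\nu_{a,0}$. Let $X(\epsilon)$ be a holomorphic arc in $M$ over $(\epsilon,\nu^0)$ with $X(0)=x_0$. If $\widehat\Psi(v)$ converges along $X$, then the Stokes matrices of $x_0$ at $o$ are trivial.
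\end{proposition}

\begin{proof}
Choose a holomorphic family $X(\epsilon,h)$ over $(\epsilon,\nu^0)+hv$ with $X(\epsilon,0)=X(\epsilon)$ and $\partial_hX|_{h=0}=\widehat\Psi(v)$. A dot denotes $\partial_h$ at $h=0$. Let $\mathcal A=A/P$ be the connection matrix of this family in an adapted frame on $\Delta$.

\emph{Step 1: the deformation matrix converges.}
The map $\widehat\Sigma$ does not change $E(*o)$. By the first description of $\Psi_0$, the deformation in $h$ over $\C[\epsilon,h]/(\epsilon^N,h^2)$ is therefore trivialized by a gauge transformation with a pole only at $o$. By Assumption \ref{ass:simple} this transformation is unique up to scalars. We write it as $1+h\widehat B$ on $\Delta$ and require $\widehat B$ to have trace zero at a point $z_*\neq0$. Letting $N\to\infty$, we obtain a power series $\widehat B$ in $\epsilon$, with coefficients meromorphic at $o$, such that
\begin{equation}\label{eq:lax}
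 \partial_z\widehat B=[\mathcal A,\widehat B]+\dot{\mathcal A}.
\end{equation}

Let $T_1,T_2,\dots$ be a finite list of endomorphisms of the fiber at $z_*$, consisting of generators of the monodromy and of the projectors onto the Stokes lines at $D'$. They are holomorphic in $(\epsilon,h)$, and $\dot T_e=[\widehat B(z_*),T_e]$ for every $e$. By Assumption \ref{ass:simple}, the map $Z\mapsto([Z,T_e])_e$ is injective on traceless matrices at $\epsilon=0$. It has a holomorphic left inverse, so $\widehat B(z_*)$ converges.

Solving \eqref{eq:lax} with this initial value, we see that $\widehat B$ is the Taylor series of a function $B(z,\epsilon)$ holomorphic for $z\in\Delta$, $|z|>K|\epsilon|$ and $\epsilon$ small, where $K=\max|\alpha_j|$. It is single valued because its Taylor coefficients are.

\emph{Step 2: its formal structure.}
Let $\widehat H\in GL_r(\C[[z,\epsilon,h]])$ be given by Lemma \ref{lem:normal}. The matrix $\widehat H^{-1}\widehat B\widehat H-\widehat H^{-1}\partial_h\widehat H$, taken at $h=0$, satisfies \eqref{eq:lax} for the diagonal connection. By Lemma \ref{lem:normal} (2), it differs by a diagonal matrix independent of $z$ from $\Diag(b_a)$, where
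\[
 b_a=\int_\infty^z\dot\omega_a.
\]
This integral exists because $\dot\lambda_a=0$. Let $\widehat\Pi_a\in M_r(\C[[z,\epsilon]])$ be the conjugate by $\widehat H|_{h=0}$ of the $a$-th coordinate projector. Then
\begin{equation}\label{eq:structure}
 \widehat B=\widehat B_0+\sum_ab_a\widehat\Pi_a,\qquad \widehat B_0\in M_r(\C[[z,\epsilon]]).
\end{equation}

Put $z=\epsilon w$. Each $b_a$ becomes a finite sum of powers $\epsilon^n$, $n\geq-m$, multiplied by primitives of rational functions of $w$ with poles at the $\alpha_j$. Grouping the double Laurent series of $B$ by total degree, we get for $|w|>K$
\[
 B(\epsilon w,\epsilon)=\sum_{n\geq-m}B_n(w)\,\epsilon^n.
\]
By \eqref{eq:structure}, each $B_n$ is a finite combination of $1$ and these primitives, with coefficients polynomial in $w$.

\emph{Step 3: continuation around one pole.}
By Lemma \ref{lem:time} we can choose $j$ with $\rho_j\neq0$. Take a loop in $\C\setminus\{\alpha_1,\dots,\alpha_s\}$, based at a point $w_0$ with $|w_0|>K$, which encircles only $\alpha_j$. Equation \eqref{eq:lax} is a linear differential equation in $w$ whose coefficients are holomorphic near this loop for $0<|\epsilon|<\epsilon_1$. So $B(\epsilon w,\epsilon)$ continues along the loop as a holomorphic function on this fixed punctured disk in $\epsilon$. Its Laurent coefficients continue to the continuations of the $B_n$.

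Along the loop, $b_a$ increases by $2\pi i\dot\kappa_{aj}$. Subtracting the two determinations of $B$, we find that
\[
 \sum_a\dot\kappa_{aj}(\epsilon)\,\widehat\Pi_a(\epsilon w,\epsilon)
\]
is a convergent Laurent series in $\epsilon$, uniformly for $w$ near $w_0$. By \eqref{eq:kappa}, we have $\dot\kappa_{aj}=\ell_a\rho_j\epsilon^{-k}$ if $v=v_0$, and $\dot\kappa_{aj}=-k\ell_a\rho_j\epsilon^{-k-1}+O(\epsilon^{-k})$ if $v=\partial/\partial\epsilon$. After multiplication by a monomial in $\epsilon$, the series therefore becomes $\widehat Q(\epsilon w,\epsilon)$, where
\[
 \widehat Q\in M_r(\C[[z,\epsilon]]),\qquad\widehat Q(z,0)=\sum_a\ell_a\widehat\Pi_a(z,0).
\]

The coefficient of $\epsilon^n$ in $\widehat Q(\epsilon w,\epsilon)$ is a polynomial in $w$ of degree at most $n$, bounded by $K_1^{n+1}$ on a fixed disk. Its coefficient of $w^n$ is the coefficient of $z^n$ in $\widehat Q(z,0)$. By Cauchy's inequality, $\widehat Q(z,0)$ converges. It is a horizontal endomorphism of $x_0$ near $o$ with distinct eigenvalues. So the connection splits holomorphically into connections of rank one, and its Stokes matrices are trivial.
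\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assertion (1) is Proposition \ref{prop:formal}, and (2) is Proposition \ref{prop:sector}. Assertion (3) follows from Proposition \ref{prop:gevrey} and Corollary \ref{cor:sum}.

For (4), apply Proposition \ref{prop:rigid} to the components of $\xi\circ\Sigma'$. The corresponding functions $f_0$ are the components of $\xi$, since $\Sigma'$ tends to the identity. The remaining coordinates $\nu'$ are preserved by both maps.

For (5), suppose that the formal arc $X=\widehat\Sigma^{-1}(x_0)$ converges. Its derivative is $\widehat\Psi(\partial/\partial\epsilon)$, so the Stokes matrices are trivial by Proposition \ref{prop:diverge}. Conversely, if they are trivial, then $x_0$ has a holomorphic frame $e'_a$ on $\Delta$ with $\nabla e'_a=-\omega_a^0e'_a$. The functions $g_a$ of \eqref{eq:g} are holomorphic near $\partial\Delta$ for small $\epsilon$. Extending the bundle across $\Delta$ by the frame $g_a^{-1}e'_a$ gives a holomorphic arc of connections of type $(\epsilon,\nu^0)$, on which $\widehat\Sigma$ is constant.
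\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The splitting $\Psi_S$ is the pullback of an integrable one, and it preserves the stated data by the definition of $\Sigma_S$. Asymptotic expansions on sectors may be differentiated, so $\Psi_S$ is asymptotic to $\widehat\Psi$. In particular its $\nu$-components tend to $\Psi_0$.

Suppose that a splitting $\Psi$, holomorphic near $x_0$, preserves the same data over a subsector of $S$. Then $\Psi(v_0)$ annihilates $\xi\circ\Sigma_S$, so it equals $\Psi_S(v_0)$ there. Its Taylor series is therefore $\widehat\Psi(v_0)$, which contradicts Proposition \ref{prop:diverge}.
\end{proof}

\begin{example}
Let $r=2$, $p=w^2-1$ and $\nu_2=-\nu_1$, as in the confluence of the sixth Painlev\'e equation to the fifth. We compute the difference between the two sums of $\widehat\Sigma$ for generic monodromy. Let $T_1,T_2\in SL_2(\C)$ be the local monodromies at $\epsilon$ and $-\epsilon$. Their eigenvalues are $\mu_j^{\pm1}$, where $\mu_j=e^{2\pi i\kappa_{1j}}$. Put
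\[
 q=\mu_1/\mu_2=e^{2\pi i\nu_1(0)/\epsilon},
\]
and choose a basis in which $T=T_1T_2=\Diag(\chi,\chi^{-1})$.

Take two charts with the same $I$, for which the index $1$ comes first, and with $J$ in adjacent components of $\R\setminus\Theta_p$. The separatrix $\gamma_0$ lands at different poles in the two charts. Up to a power of $T$, the flag $\F_0$ is the $\mu_1$-eigenline of $T_1$ in one chart and the $\mu_2$-eigenline of $T_2$ in the other. Let $(a,b)$ be the first row of $T_1$. The traces give
\[
 a=\frac{\chi(\mu_1+\mu_1^{-1})-(\mu_2+\mu_2^{-1})}{\chi-\chi^{-1}}.
\]
The two eigenlines have slopes $(\mu_1-a)/b$ and $(\chi\mu_2^{-1}-a)/b$, whose ratio is
\[
 \frac{\chi\mu_2^{-1}-a}{\mu_1-a}=\frac{1-\chi q}{1-\chi^{-1}q}.
\]
On the overlap where $q$ is exponentially small, Lemma \ref{lem:flat} shows that no further power of $\chi^2$ occurs. The flag $\F_1$ is determined by $\F_0$, $T$ and the multipliers. Hence the two sums differ by cutting the connection along $\partial\Delta$ and regluing it by a diagonal matrix whose entries have this ratio.
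\end{example}

\end{document}
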